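# A characterization of half-factorial finitely generated domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize the half-factorial domains that are finitely generated over $\mathbb Z$ or over a field, in every Krull dimension. This extends Rago's theorem on orders in algebraic number fields. In particular, the integral closure of such a domain is half-factorial and differs from it at only finitely many maximal ideals.

## 1. Introduction

A Noetherian domain is *half-factorial* if, for each nonzero nonunit, all factorizations into atoms (irreducible elements) have the same number of factors. The notion goes back to Carlitz [5], who showed that a ring of algebraic integers has this property exactly when its class number is one or two.

Among domains that are not integrally closed, Halter-Koch [12] treated quadratic orders, Kainrath [16] local orders, and Geroldinger, Kainrath and Reinhart [11] seminormal weakly Krull domains. Rago [17] settled the problem for all orders in number fields. He later extended his result to orders in Dedekind domains, assuming a torsion class group, a conductor of finite index and prime ideals in all classes [18].

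Less is known in higher dimension. Coykendall [7] dealt with polynomial rings, and Kainrath [15] characterized the finitely generated domains of finite elasticity. For general domains, half-factoriality does not even pass to the integral closure [19].

An order in a number field is a one-dimensional finitely generated ring of characteristic zero. Our main result removes the restrictions on dimension and characteristic. For a domain $R$ we write $K$ for its quotient field, $D$ for its integral closure, $\mathfrak f=(R:D)$ for the conductor and $\mathcal A(R)$ for the set of atoms. For subsets $U,V$ of a ring, $U\cdot V$ denotes the set of products $uv$.

**Theorem 1.1.** *Let $R$ be a domain which is finitely generated over $\mathbb Z$ and is not a field. Then $R$ is half-factorial if and only if it has the following three properties.*

(i) *The divisor class group satisfies $|\mathrm{Cl}(D)|\le 2$.*

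(ii) $R\cdot D^\times=D$.

(iii) *For every maximal ideal $\mathfrak P\supseteq\mathfrak f$ of $D$, with $\mathfrak p=\mathfrak P\cap R$, the following holds.*

- (a) *If $\mathfrak P$ is a non-principal ideal of height one, then $\mathfrak P^4\subseteq R_{\mathfrak p}$ and $\mathsf v_{\mathfrak P}(\mathcal A(R_{\mathfrak p}))\subseteq\{1,2\}$.*
- (b) *In all other cases, $\mathfrak P^2\subseteq R_{\mathfrak p}$ and $V(a)\cdot V(b)=D/\mathfrak P$ for all $a,b\in\mathfrak P$, where $V(a)=\{y+\mathfrak P\mid y\in D,\ ya\in R_{\mathfrak p}\}$.*

Condition (ii) forces $D/\mathfrak f$ to be finite (Lemma 2.2; this finiteness also figures in Kainrath's criterion [15]). Thus (iii) is a finite check. For orders in number fields we recover Rago's theorem. In dimension at least two, case (a) does not occur, so $\mathfrak f$ contains the square of its radical. Example (1) shows that this exponent is optimal and that every configuration allowed by (b) occurs.

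Over infinite fields the answer is more rigid.

**Theorem 1.2.** *Let $R$ be a domain which is finitely generated over an infinite field $k$ and is not a field. Let $k'$ be the algebraic closure of $k$ in $K$. Then $R$ is half-factorial if and only if it has the following two properties.*

(i) *Either $R=D$, or $R=k_1+M$ for a field $k\subseteq k_1\subseteq k'$ and a maximal ideal $M$ of $D$ with $D=k'+M$.*

(ii) *Either $|\mathrm{Cl}(D)|\le2$, or $K/k'$ is a function field of one variable of genus zero and the following holds. Let $d$ be the greatest common divisor of the degrees of the places of $K/k'$ that do not come from $D$. Whenever $P_1,\dots,P_r$ $(r\ge1)$ are maximal ideals of $D$, not necessarily distinct, such that $d$ divides $\sum\deg P_i$ but no proper nonempty subsum, we have $\sum\gcd(d,\deg P_i)=d$.*

The genus zero exception does occur (Example (2)).

We also prove a criterion for universally catenary Noetherian domains with finite integral closure and enough prime divisors (Theorem 5.3). It makes no finiteness assumption on $D/\mathfrak f$ and no torsion assumption on the class group. For finitely generated domains of dimension at least two, we characterize the transfer Krull property as well (Proposition 5.4).

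Section 2 fixes notation and bounds the dimension of $D/\mathfrak f$. Section 3 treats the local conditions, and Section 4 supplies the prime divisors we need. Section 5 contains the proofs of the theorems, followed by corollaries and examples.

## 2. Preliminaries

Throughout, $R$ is a universally catenary Noetherian domain, not a field, and $D$ is a finitely generated $R$-module. A *finitely generated domain* is a domain that is finitely generated as an algebra over $\mathbb Z$ or over a field. Apart from fields, these domains, their localizations and all orders in Dedekind domains meet our assumptions. All maximal ideals of a finitely generated domain have the same height, and a field that is finitely generated over $\mathbb Z$ as an algebra is finite. "Almost all" means all but finitely many.

The ring $D$ is a Krull domain. We call its height-one primes *prime divisors* and write $\operatorname{div}x=\sum_P\mathsf v_P(x)P$. By the dimension formula, a prime of $D$ has height one exactly when its contraction to $R$ does. A subscript $\mathfrak p$ denotes localization at $R\setminus\mathfrak p$. We put
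$$T=R\cdot D^\times,\qquad \mathcal Z=\{\mathfrak p\in\operatorname{spec}(R)\mid \mathfrak p\supseteq\mathfrak f,\ \operatorname{ht}\mathfrak p=1\}.$$
If $T=D$, then every ideal of $D$ is generated by its contraction, so each $D_{\mathfrak p}$ is local.

We use prime avoidance in the following form: if an ideal $I$ lies in none of finitely many primes, then every coset of $I$ has an element outside all of them.

A nonzero $x\in D$ is *regular* if it lies in no prime divisor containing $\mathfrak f$. If $\mathcal Z=\emptyset$, all nonzero elements are regular. Elements $x,x'\in D$ are *equivalent* if $xy\in R\Leftrightarrow x'y\in R$ for all $y\in D$. For instance, elements congruent modulo $\mathfrak f$ are equivalent. We say that $R$ *has enough primes* if

- (P1) every nonzero class of $\mathrm{Cl}(D)$ contains a prime divisor $P\not\supseteq\mathfrak f$, and
- (P2) every regular element is equivalent to a prime element or a unit of $D$.

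This holds if $\dim R=1$ and every class of $\operatorname{Pic}(R)$ contains a prime ideal coprime to $\mathfrak f$. Indeed, $\operatorname{Pic}(R)\to\mathrm{Cl}(D)$ is onto. If $x$ is regular and $e(xD\cap R)$ is such a prime ideal, then $e\in R_{\mathfrak p}^\times$ for all $\mathfrak p\supseteq \mathfrak f$, so $ex$ is a prime element equivalent to $x$.

For factorization theory we refer to [10]. Put $R^\bullet=R\setminus\{0\}$, and let $H$ be an additive cancellative monoid without nonzero units. A surjective homomorphism $\theta:R^\bullet\to H$ is a *transfer homomorphism* if $\theta^{-1}(0)=R^\times$ and every decomposition $\theta(r)=\alpha+\beta$ lifts to a factorization of $r$. Such maps preserve sets of lengths. If one exists with $H$ a Krull monoid, then $R$ is *transfer Krull*. The length function $\ell:R^\bullet\to\mathbb N_0$ of a half-factorial domain is an example.

The *weight* of a prime divisor $P$ is $w(P)=1$ if $P$ is principal and $w(P)=\frac12$ otherwise. We extend $w$ additively to divisors and put $w(x)=w(\operatorname{div}x)$. Nonzero nonunits of $D$ have weight at least one. If $|\mathrm{Cl}(D)|\le2$, a divisor is principal exactly when its weight is an integer. In that case all atoms of $D$ have weight one, so $D$ is half-factorial.

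**Lemma 2.1.** *Let $\Lambda\subseteq\Lambda'$ be a finite extension of finitely generated domains that are not fields. Let $Q\in\Lambda'[X]$ be nonconstant and let $0\ne c\in\Lambda'$. Then there are infinitely many $s\in\Lambda$ for which $Q(s)$ does not divide $c$ in $\Lambda'$.*

*Proof.* Suppose first that the quotient field of $\Lambda$ is a number field. Then $\Lambda'$ is integral over some $\mathbb Z[1/n]$. Let $N$ be the norm to $\mathbb Q$. Infinitely many primes divide values of the nonconstant polynomial $N(Q)$ on $\mathbb Z$. Choose such a prime $p$, coprime to $n$ and $N(c)$. All integers $s$ in a suitable class modulo $p$ then work.

Otherwise $\Lambda'$, possibly after tensoring with $\mathbb Q$, is an affine algebra of positive dimension over a field $k$. By Noether normalization it is finite over a polynomial ring $k[x_1,\dots,x_d]$ with $x_i\in\Lambda$. Let $N$ be the norm to this ring. For large $m$, the degree of $N(Q)(x_1^m)$ exceeds that of $N(c)$, so $s=x_1^m$ works. ∎

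**Lemma 2.2.** *If $R$ is finitely generated and all regular elements lie in $T$, then $D/\mathfrak f$ is Artinian.*

*Proof.* Suppose not. Then $\dim R\ge2$ and there is a non-maximal prime $\mathfrak p\supseteq\mathfrak f$ of $R$. If $\mathcal Z\ne\emptyset$, we take $\mathfrak p\in\mathcal Z$. Let $P$ be a prime of $D$ over $\mathfrak p$, and put $\Lambda=R/\mathfrak p$ and $\Lambda'=D/P$.

By Nakayama's lemma, the $\Lambda$-module $D/(R+\mathfrak pD)$ has positive rank. Hence there are an $R$-linear map $\lambda:D\to\Lambda$ vanishing on $R$ and an element $t\in D$ with $c=\lambda(t)\ne0$. After multiplying $t$ by an element of $R\setminus\mathfrak p$, we may assume that $t\in\mathfrak qD$ for all $\mathfrak q\in\mathcal Z\setminus\{\mathfrak p\}$.

Represent each element of $\Lambda$ by an $s\in R$ outside these primes $\mathfrak q$. For almost all elements of $\Lambda$, the element $t+s$ is regular, so $t+s=ru$ with $r\in R$ and $u\in D^\times$. Then $c=\lambda(t+s)=r\lambda(u)$. Thus the image of $t+s$ divides $c$ in $\Lambda'$, contrary to Lemma 2.1. ∎

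## 3. Local Extensions

Following Cohn [6], we call a ring extension $B\subseteq A$ *inert* if, whenever $a,b\in A$ and $ab\in B$, there is $u\in A^\times$ with $ua,u^{-1}b\in B$. We allow $b=0$, so inertness implies $B\cdot A^\times=A$. If $R\subseteq D$ is inert, then $R^\bullet\to D^\bullet/D^\times$ is a transfer homomorphism. In that case $R$ is half-factorial exactly when $D$ is.

The first lemma is due to Kainrath [16, Theorem 2.6]. We include a short proof.

**Lemma 3.1.** *Let $V$ be an additive subgroup of a finite field with $1\in V$. If $W=V\cdot V$ is an additive subgroup, then it is a field.*

*Proof.* Let $k$ be the field $\{x\mid xW\subseteq W\}$ and let $q=|k|$. Replacing $V$ by its $k$-span does not change $W$. Let $m=\dim_kV$, and let $N=(q^m-1)/(q-1)$ be the number of lines in $V$.

The linear Kneser theorem [13] states that the span of the products of two nonzero subspaces has dimension at least the sum of their dimensions minus the dimension of its stabilizer field. So $\dim_kW\ge2m-1$. Every line of $W$ is the product of an unordered pair of lines of $V$, and $N+1\le2q^{m-1}$. Therefore
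$$q^{m-1}N+\frac{q^{m-1}-1}{q-1}=\frac{q^{2m-1}-1}{q-1}\le\frac{N(N+1)}2\le q^{m-1}N.$$
This gives $m=1$ and $W=k$. ∎

Let $(A,M)$ be a local ring with finite residue field $L$, and let $B$ be a subring containing a power of $M$. For $a\in A$, let $V(a)$ be the image in $L$ of $\{y\in A\mid ya\in B\}$. It is an additive subgroup of $L$. For $R_{\mathfrak p}\subseteq D_{\mathfrak p}$, this agrees with the notation of Theorem 1.1.

**Proposition 3.2.** *The extension $B\subseteq A$ is inert if and only if $M^2\subseteq B$ and $V(a)\cdot V(b)=L$ for all $a,b\in M$.*

*Proof.* Suppose that the extension is inert. We always have $V(a)\cdot V(b)\subseteq V(ab)$. Applying inertness to $ya$ and $b$ whenever $yab\in B$, we obtain
$$V(a)\cdot V(b)=V(ab).$$

Let $a\in M\cap B$. By Lemma 3.1, $V(a^2)$ is a field, and hence it equals $V(a^{2j})$ for all $j\geq1$. Since $a^{2j}A\subseteq B$ for large $j$, this field is $L$. The multiplication map $V(a)\times V(a)\to L$ is thus surjective. It is not injective, so $|V(a)|^2>|L|$. Since $A=B\cdot A^\times$, this inequality holds for all $a\in M$.

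Now let $a,b\in M$, and let $p$ be the characteristic of $L$. If $V(ab)\ne L$, a nonzero $\mathbb F_p$-linear form $\lambda$ vanishes on $V(ab)$. Then $V(a)$ and $V(b)$ are orthogonal for the nondegenerate form $\lambda(xy)$, which is impossible because $|V(a)||V(b)|>|L|$. Hence $V(a)\cdot V(b)=L$.

In particular $1\in V(ab)$, so $ab\in B+abM$. It follows that $M^j\subseteq B+M^{j+1}$ for all $j\ge2$, and therefore $M^2\subseteq B$.

Conversely, assume the two conditions and let $ab\in B$. If $a$ or $b$ is a unit, take $u=a^{-1}$ or $u=b$. Otherwise $1\in V(a)\cdot V(b)$ yields a unit $u$ with $ua\in B$ and $u^{-1}b\in B+M^2=B$. ∎

Part (c) of the next statement is Rago's [17, Proposition 3.3], and we follow his argument.

**Proposition 3.3.** *Suppose that $T=D$ and that $D/\mathfrak f$ is Artinian.*

(a) *$R\subseteq D$ is inert if and only if $R_{\mathfrak p}\subseteq D_{\mathfrak p}$ is inert for all primes $\mathfrak p\supseteq\mathfrak f$.*

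(b) *For $\mathfrak p\in\mathcal Z$, the extension $R_{\mathfrak p}\subseteq D_{\mathfrak p}$ is inert if and only if all atoms of $R_{\mathfrak p}$ have value one in the discrete valuation ring $D_{\mathfrak p}$.*

(c) *If $\mathfrak p\in\mathcal Z$ has finite residue field and all atoms of $R_{\mathfrak p}$ have value at most two, then $R_{\mathfrak p}$ contains all elements of value at least four.*

*Proof.* (a) Inertness passes to localizations by clearing denominators. Conversely, let $a,b\in D$ with $ab\in R$. For each $\mathfrak p\supseteq\mathfrak f$, choose $u_{\mathfrak p}\in D_{\mathfrak p}^\times$ with $u_{\mathfrak p}a,u_{\mathfrak p}^{-1}b\in R_{\mathfrak p}$. By the Chinese Remainder Theorem there is $e\in D$ with $e\equiv u_{\mathfrak p}\bmod\mathfrak fD_{\mathfrak p}$ for all these $\mathfrak p$. Write $e=ru$ with $r\in R$ and $u\in D^\times$. Then $r$ is a unit in each of these rings $R_{\mathfrak p}$. So $ua$ and $u^{-1}b$ lie in all of them, and hence in $R$.

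(b) If the extension is inert, every element of value at least two is reducible in $R_{\mathfrak p}$. Conversely, if all atoms have value one and $0\ne ab\in R_{\mathfrak p}$, then $ab$ has a divisor in $R_{\mathfrak p}$ of the same value as $a$. The case $ab=0$ follows from $T=D$.

(c) Choose a uniformizer $\pi\in R$. Every element of $R_{\mathfrak p}$ of value $2j>0$ is a product of $j$ elements of $R_{\mathfrak p}$ of value two. Hence $V(\pi^{2j})$ is the $j$-fold product of $V(\pi^2)$. By Lemma 3.1, $V(\pi^4)$ is a field. It therefore equals $V(\pi^{2j})$ for all $j\ge2$, so it is the residue field of $D_{\mathfrak p}$. Thus $\pi^jD_{\mathfrak p}\subseteq R_{\mathfrak p}+\pi^{j+1}D_{\mathfrak p}$ for all $j\ge4$, and the claim follows. ∎

## 4. Prime Divisors

Kainrath [14] proved that every divisor class of an affine domain of dimension at least two contains a prime divisor. We need a version with a congruence condition. Related results for polynomial rings, also based on Hilbert's irreducibility theorem, are in [2].

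**Proposition 4.1.** *Let $R$ be a localization of a domain that is finitely generated over $\mathbb Z$, or of a domain of dimension at least two that is finitely generated over a field. Then $R$ has enough primes.*

*Proof.* We will show that
$$\text{every coset } z+D\subseteq K\text{ contains some } z'\ne0\text{ with }\sum_P\max\{0,\mathsf v_P(z')\}\le1. \tag{4.1}$$

To see that this suffices, let $E\ge0$ be a divisor involving no prime that contains $\mathfrak f$. Let $a$ be a regular element whose divisor agrees with $E$ on the support of $E$. By the approximation theorem, every class contains such an $E$, and such an $a$ exists. There is also a nonzero $b\in\mathfrak f$ with $\min(\operatorname{div}a,\operatorname{div}b)=E$. Applying (4.1) to $z=a/b$, we find $a'\in a+bD$ such that $\operatorname{div}a'-E$ is zero or a prime divisor. Since $a'\equiv a\bmod\mathfrak f$, the element $a'$ is regular. This gives (P1), and the case $E=0$ gives (P2).

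Property (4.1) passes to localizations, so we assume that $D$ is finitely generated.

**Case 1: $\dim D=1$.** Here $D$ is a ring of $S$-integers in a global field. We may assume $z\ne0$ and write $zD=\mathfrak a\mathfrak b^{-1}$ with coprime ideals $\mathfrak a,\mathfrak b$. Every ray class contains infinitely many primes (see [1, Appendix]). So there is $y\equiv1\bmod^\times\mathfrak b$ such that $y\mathfrak a$ is prime. Then $z'=yz$ lies in $z+D$ and satisfies (4.1).

**Case 2: $\dim D\ge2$.** The ring $D$ is finitely generated over a subring $\Lambda$ which is $\mathbb Z$ or a polynomial ring in one variable over a field $k$. Let $F$ be the quotient field of $\Lambda$, and let $d=\operatorname{trdeg}(K/F)\ge1$. Put $q=p$ in characteristic $p>0$ and $q=1$ in characteristic zero.

Call a prime divisor $P$ *vertical* if $P\cap\Lambda\ne0$ and *horizontal* otherwise. Let $\kappa(P)$ be its residue field, and let $F_P$ be the subfield generated by the image of $\Lambda$. By the dimension formula, $\operatorname{trdeg}(\kappa(P)/F_P)$ is $d$ for vertical $P$ and $d-1$ for horizontal $P$. An element of $D_P$ is *algebraic* or *transcendental at $P$* if its residue is so over $F_P$.

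If $x_1,\dots,x_d$ is a transcendence basis of $K/F$, the generators of $D$ are integral over $\Lambda[x_1,\dots,x_d,1/h]$ for some nonzero $h\in\Lambda[x_1,\dots,x_d]$. Hence
$$\text{for almost all }P,\text{ the }x_i\text{ lie in }D_P\text{ and }\kappa(P)\text{ is algebraic over }F_P(\bar x_1,\dots,\bar x_d).\tag{4.2}$$
In particular, the $\bar x_i$ are algebraically independent over $F_P$ for almost all vertical $P$.

*Step 1: vertical primes.* After adding an element of $D$, we may assume that $z$ is transcendental over $F$ and, in characteristic $p$, that $z\notin K^p$. By (4.2), $z$ is algebraic at only finitely many vertical primes $P_1,\dots,P_r$.

There is $y\in D$ which is transcendental over $F$ and at each $P_i$. For $r=0$ this is clear. Otherwise choose $e_i\in\bigcap_{j\ne i}P_j\setminus P_i$, and $y_i\in D$ transcendental at $P_i$. One of $e_i$ and $e_iy_i$ is transcendental at $P_i$, and we let $y$ be the sum of these choices. It is transcendental over $F$, since a primitive equation over $\Lambda$ would remain nontrivial modulo $P_1$.

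We claim that for large $m$, the element $z+y^m$ is algebraic at no vertical prime. Extend $x_1=y$ to a transcendence basis, and choose $0\ne G\in\Lambda[X_1,\dots,X_d,Z]$ with $G(x_1,\dots,x_d,z)=0$. For almost all vertical $P$, the $\bar x_i$ are algebraically independent and $\bar G\ne0$. If $z+y^m$ has an algebraic residue $c$ at such a $P$, then $Z+X_1^m-c$ divides $\bar G$, so $m\le\deg G$.

Now let $P$ be one of the finitely many other vertical primes, with $z\in D_P$. If $y$ is algebraic at $P$, then $z$ and all $z+y^m$ are transcendental there. If $y$ is transcendental at $P$, then at most one $z+y^m$ is algebraic there. This proves the claim.

Replace $z$ by $z+y^m$, with $m$ a large multiple of $q$. Our initial assumptions on $z$ are preserved, and now no $z-\lambda$ with $\lambda\in\Lambda$ has a vertical zero.

*Step 2: horizontal primes.* Take a new transcendence basis $x_1=z,x_2,\dots,x_d$, and put $F'=F(x_2,\dots,x_d)$. Let $K_s$ be the separable closure of $F'(z)$ in $K$. It has a primitive element whose minimal polynomial is $H(x_1,\dots,x_d,Y)$ with $H\in F[X_1,\dots,X_d,Y]$. Since separable and purely inseparable extensions are linearly disjoint, $H(X_1^q,X_2,\dots,X_d,Y)$ is irreducible.

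Hilbert's irreducibility theorem for $\Lambda$ [9, Proposition 13.4.1] states that an irreducible polynomial over $F$, monic and separable in $Y$, stays irreducible when the $X_i$ are specialized in a suitable Zariski dense subset of $\Lambda^d$. So there are infinitely many $\lambda=\mu^q$, with $\mu\in\Lambda$, for which $H(\lambda,x_2,\dots,x_d,Y)$ is irreducible over $F'$. For these $\lambda$, the place $z=\lambda$ of $F'(z)$ has a unique extension to $K_s$, with ramification index one. It therefore has a unique extension to $K$.

A horizontal prime is a zero of $z-\lambda$ for at most one $\lambda$. After discarding finitely many $\lambda$, every horizontal zero $P$ of $z-\lambda$ satisfies (4.2). Then $\bar x_2,\dots,\bar x_d$ are algebraically independent over $F$. So $\mathsf v_P$ is trivial on $F'$ and lies over the place $z=\lambda$. Hence $z-\lambda$ has at most one zero $P$, and in characteristic zero it is simple.

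In characteristic $p$, the module of differentials $\Omega_{D/\mathbb Z}$ is a quotient of a free module by finitely many relations, because $D$ is finitely presented over the field $k$. It is thus the direct sum of a free module and a finitely generated one. As $z\notin K^p$, we have $dz\ne0$ in $\Omega_{K/\mathbb Z}$. So there is a derivation $\partial:D\to D$ whose extension to $K$ satisfies $\partial z\ne0$. If $\mathsf v_P(z-\mu^p)\ge2$, then $\mathsf v_P(\partial z)\ge1$. This excludes only finitely many further $\lambda$, and for the remaining ones $z'=z-\lambda$ satisfies (4.1). ∎

Curves over infinite fields need not have enough primes, and we use a substitute. Let $X$ be an integral projective curve over an infinite field $k$, with $H^0(X,\mathcal O_X)=k$ and $g=\dim H^1(X,\mathcal O_X)$. By the Riemann–Roch theorem, $h^0(\gamma)=\deg\gamma+1-g$ for all $\gamma\in\operatorname{Pic}(X)$ of degree greater than $2g-2$.

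**Proposition 4.2.** *Suppose that $g>0$. Let $U\subseteq X$ be a dense open set of regular points, let $\Gamma\subseteq\operatorname{Pic}(X)$ be a finitely generated subgroup, and let $\eta\in\Gamma$ be globally generated of degree greater than $4g$. Then there is an effective divisor $E$ of class $\eta$, supported in $U$, such that no divisor $E'$ with $0<E'<E$ has its class in $\Gamma$.*

*Proof.* We first show that $h^0(E')\le\deg E'$ for every divisor $E'>0$ supported in $U$. Otherwise the restriction map $H^0(\mathcal O(E'))\to H^0(\mathcal O(E')|_{E'})$, whose kernel is $k$, is onto. Some section then generates $\mathcal O(E')$ along $E'$. Multiplying by its powers shows that $H^0(\mathcal O(jE'))\to H^0(\mathcal O(jE')|_{E'})$ is onto for all $j\geq1$. So $h^0(jE')=1+j\deg E'$, contrary to $g>0$.

Let $\Gamma'$ be the set of $\gamma\in\Gamma$ such that $\gamma$ and $\eta-\gamma$ are classes of nonzero effective divisors supported in $U$, and
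$$(\deg\eta)\gamma-(\deg\gamma)\eta\quad\text{is torsion}.\tag{4.3}$$
The degrees in $\Gamma'$ are bounded, and two members of equal degree differ by a torsion element of $\Gamma$. Hence $\Gamma'$ is finite.

For $\gamma\in\Gamma'$, one of $\gamma$ and $\eta-\gamma$ has degree greater than $2g$. Therefore
$$h^0(\gamma)+h^0(\eta-\gamma)-1\le\deg\eta-g<h^0(\eta).$$
The left side bounds the dimension of the set of products of a section of $\gamma$ with a section of $\eta-\gamma$. So there is a nonempty Zariski open set $\Omega\subseteq H^0(\eta)$ of nonzero sections whose divisors are supported in $U$ and have no effective subdivisor with class in $\Gamma'$. It remains to find a section in $\Omega$ for which (4.3) holds for every effective subdivisor with class $\gamma\in\Gamma$.

If $k$ is algebraic over a finite field, all classes of degree zero are torsion, and any section in $\Omega$ will do. Otherwise $X$ and $\Gamma$ descend to a curve $X_0$ over an infinite finitely generated subfield $k_0$. Such a field is Hilbertian [9, Theorem 13.4.2]. Choose sections $s_0,s_1$ of $\eta$, defined over $k_0$ and without common zeros, with $s_0\in\Omega$. For infinitely many $t\in k_0$, the place $s_0/s_1=t$ of $k_0(s_0/s_1)$ has only one extension to $k_0(X_0)$. We can therefore choose $s=s_0-ts_1\in\Omega$ vanishing at a single point $e_0$ of $X_0$. This point is regular, since the points of $X$ above it are.

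Let $E$ be the divisor of $s$ on $X$, and let $0<E'<E$ have class $\gamma\in\Gamma$. The connected components of $E$ are defined over a finite extension $k_1\subseteq k$ of $k_0$. So some positive multiple $NE'$ descends to a Cartier divisor on $X_1=X_0\otimes k_1$ supported above $e_0$. Its class is $N\gamma$, because $\operatorname{Pic}(X_1)\to\operatorname{Pic}(X)$ is injective. Taking the norm to $X_0$, we see that $N[k_1:k_0]\gamma$ is a multiple of the class of $e_0$. So is $\eta$, and (4.3) follows by comparing degrees. ∎

## 5. Proof of the Main Theorems

The extension of the length function to $K^\times$ is Coykendall's boundary map [8]. The device of factoring $cx^n$ with $c\in\mathfrak f$ is used in [17] and [4].

**Lemma 5.1.** *Let $\theta:R^\bullet\to H$ be a transfer homomorphism to a Krull monoid, and extend it to the quotient groups.*

(a) *We have $\theta(D^\bullet)\subseteq H$ and $\theta(D^\times)=0$.*

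(b) *If $\operatorname{div}x$ is a positive multiple of a prime divisor and $\theta(x)\ne0$, then $x\in T$.*

(c) *If $R$ has enough primes, $x$ and $y$ are regular, and $xy\in T$, then $x\in T$ or $y\in T$.*

*Proof.* Fix $0\ne c\in\mathfrak f$.

(a) For $x\in D^\bullet$ we have $\theta(c)+n\theta(x)\in H$ for all $n\geq0$. Since $H$ is completely integrally closed, $\theta(x)\in H$. As $H$ has no nonzero units, $\theta(D^\times)=0$.

(b) Let $\operatorname{div}x=mP$. By the transfer property, $cx^n=r_0r_1\cdots r_n$ with $r_i\in R$ and $\theta(r_i)=\theta(x)$ for $i\ge1$. The number of factors lying in a prime divisor other than $P$ is bounded in terms of $c$. So for large $n$, some $r_i$ with $i\ge1$ has divisor $jP$. Then $x^j$ and $r_i^m$ are associated in $D$, so $j\theta(x)=m\theta(x)$. Hence $j=m$ and $x\in T$.

(c) Suppose that $x,y\notin T$. By (P2) we may assume that both are prime elements. Then $\theta(xy)=0$ by (b), although $xy$ is associated to a nonunit of $R$. This is a contradiction. ∎

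The next proposition is the central step. The module $D/R$ may have embedded primes and support of positive dimension, and we deal with its associated primes one at a time.

**Proposition 5.2.** *Suppose that $R$ is transfer Krull and has enough primes. If $x\in D$ lies in $R_{\mathfrak p}\cdot D_{\mathfrak p}^\times$ for every $\mathfrak p\in\mathcal Z$, then $x\in T$. In particular, all regular elements lie in $T$.*

*Proof.* Let $\mathfrak q_1,\dots,\mathfrak q_m$ be the associated primes of $D/R$ outside $\mathcal Z$, listed by nondecreasing height. For $0\le i\le m$ put
$$Y_i=\mathcal Z\cup\{\mathfrak q_1,\dots,\mathfrak q_i\},\qquad R_i=\{x\in D\mid x\in R_{\mathfrak p}\text{ for all }\mathfrak p\in Y_i\}.$$
Then $R_m=R$. We prove by descending induction that $R_i=R\cdot R_i^\times$.

Assume this for some $i\ge1$, and put
$$C=R_{i-1},\qquad \mathfrak q=\mathfrak q_i,\qquad \mathfrak c=(R:C),\qquad T'=R\cdot C^\times.$$
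Then $R_i\subseteq T'$, and $T'$ is a union of cosets of $\mathfrak c$. For $\mathfrak p\in Y_{i-1}$ we have $C_{\mathfrak p}=R_{\mathfrak p}$, so $\mathfrak c\not\subseteq\mathfrak p$. We claim that
$$x,y\in C,\quad xy\in T'\quad\Longrightarrow\quad x\in T'\ \text{ or }\ y\in T'.\tag{5.1}$$
By prime avoidance, we can change $x$ and $y$ modulo $\mathfrak c$ so that they are nonzero and are units of $R_{\mathfrak p}$ for all $\mathfrak p\in Y_{i-1}$. They are then regular. By Lemma 5.1(c), one of them, say $x$, equals $ru$ with $r\in R$ and $u\in D^\times$. The element $r$ lies in no $\mathfrak p\in Y_{i-1}$, so $u=x/r$ is a unit of each such $R_{\mathfrak p}$. Thus $u\in C^\times$, which proves (5.1).

If $\mathfrak c\not\subseteq\mathfrak q$, then $C=R_i$ and there is nothing to show. Suppose that $\mathfrak c\subseteq\mathfrak q$. The minimal primes of $\mathfrak c$ in $R$ are associated to $C/R\subseteq D/R$, so they are among $\mathfrak q_i,\dots,\mathfrak q_m$. By our ordering, $\mathfrak q$ is one of them. Hence $A=C_{\mathfrak q}/\mathfrak c_{\mathfrak q}$ is Artinian, and every element of $T'$ maps to a unit or a nilpotent element of $A$.

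The ring $A$ is local. Otherwise it has an idempotent $e\ne0,1$. Clearing denominators, we find $x,y\in C$ with $xy\in\mathfrak c$ whose images are unit multiples of $e$ and $1-e$. Neither lies in $T'$, contrary to (5.1).

Now let $x\in C$. If $x$ is nilpotent in $A$, then some power of $x$ lies in $C\cap R_{\mathfrak q}=R_i\subseteq T'$, and $x\in T'$ by (5.1). Otherwise $x$ is a unit of $C_{\mathfrak q}$, so $xy=s\in R\setminus\mathfrak q$ for some $y\in C$. By (5.1), either $x\in T'$, or $y=ru$ with $r\in R$ and $u\in C^\times$. In the second case $r\notin\mathfrak q$ and $ux=s/r\in C\cap R_{\mathfrak q}=R_i$, so again $x\in T'$. This completes the induction. In particular, $R_0\subseteq T$.

Put $W=R^\bullet\setminus\bigcup\mathcal Z$. A regular element $x$ is a unit of $W^{-1}D$, so $xy=s\in W$ for some regular $y$. By Lemma 5.1(c), either $x\in T$, or $y=ru$ with $r\in W$ and $u\in D^\times$. In the second case $ux=s/r\in R_0$. So all regular elements lie in $T$, and
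$$(W^{-1}D)^\times=D^\times\cdot(W^{-1}R)^\times.$$

Finally, let $x$ be as in the statement. The Chinese Remainder Theorem in the semilocal ring $W^{-1}D$ gives a unit $e$ with $ex\in R_{\mathfrak p}$ for all $\mathfrak p\in\mathcal Z$. By the last equation we may take $e\in D^\times$. Then $ex\in R_0\subseteq T$. ∎

Let $S$ be the set of elements of $R^\bullet$ that are not zero-divisors on $D/R$. The ring $S^{-1}R$ is semilocal, and $R=D\cap S^{-1}R$.

**Theorem 5.3.** *Suppose that $R$ has enough primes. Then $R$ is half-factorial if and only if $|\mathrm{Cl}(D)|\le2$, $R\cdot D^\times=D$, and*
$$\sum_{P\cap S=\emptyset}w(P)\,\mathsf v_P(x)\le1\qquad\text{for every atom }x\text{ of }S^{-1}R.\tag{5.2}$$

*Proof.* Let $R$ be half-factorial, with boundary map $\ell:K^\times\to\mathbb Z$. Atoms of $R$ are nonunits of $D$, so $\ell\le w$ on $R^\bullet$. Applying this to $cx^n$ with $0\neq c\in\mathfrak f$ and letting $n$ grow, we get $0\le\ell\le w$ on $D^\bullet$. By Proposition 5.2, every regular atom of $D$ is associated to an atom of $R$, so $\ell$ takes the value one on it.

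If $|\mathrm{Cl}(D)|\ge3$, there are nonzero classes $c_1,c_2,c_3$ with sum zero. Choose prime divisors $Q_i\in c_i$ and $Q_i'\in-c_i$ not containing $\mathfrak f$. The divisors $Q_1+Q_2+Q_3$, $Q_1'+Q_2'+Q_3'$ and $Q_i+Q_i'$ belong to regular atoms. Applying $\ell$ gives $2=3$. Hence $|\mathrm{Cl}(D)|\le2$.

We can now extend $\ell$ to all divisors, with values in $\frac12\mathbb Z$. We have $0\le\ell(P)\le w(P)$, and $\ell(P)=w(P)$ if $P\not\supseteq\mathfrak f$. If $P$ is non-principal, choose a non-principal $Q\not\supseteq\mathfrak f$. Then $\ell(P+Q)\in\mathbb Z$, so $\ell(P)=\frac12$.

Let $\mathfrak p\in\mathcal Z$, and let $P_1,\dots,P_s$ be the primes above it. For large $n$, an element with divisor $2n(P_1+\dots+P_s)$ lies in $R_{\mathfrak p}$ and is a unit of $D_{\mathfrak p'}$ for the other $\mathfrak p'\in\mathcal Z$. By Proposition 5.2 it lies in $T$, so $\ell(P_i)>0$ for some $i$. By Lemma 5.1(b), $R$ contains an element with divisor $2P_i$. This element lies in $\mathfrak p$ and hence in every $P_j$, so $s=1$.

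Thus $\ell(P)>0$ for every prime divisor $P$. For principal $P$ this forces $\ell(P)=1$. We conclude that $\ell=w$, so every atom of $R$ has weight one.

Let $P$ lie over $\mathfrak p\in\mathcal Z$. Factor an element of $\mathfrak f$ with odd $P$-value into atoms of $R$. Each atom has $P$-value at most two, so one of them has $P$-value one. Hence $D_{\mathfrak p}=R_{\mathfrak p}\cdot D_{\mathfrak p}^\times$, and Proposition 5.2 gives $T=D$. Finally, (5.2) holds because every atom of $S^{-1}R$ is associated to an atom of $R$.

Conversely, assume the three conditions. It is enough to show that an element $x\in R^\bullet$ with $w(x)\ge2$ is reducible, for then every factorization has length equal to the weight.

Factor $x$ into atoms $x_1,\dots,x_m$ of $S^{-1}R$, up to a unit. Then $\operatorname{div}x$ is the sum of the divisors $\sum_{P\cap S=\emptyset}\mathsf v_P(x_i)P$ and of single prime divisors meeting $S$. Each of these pieces has weight $\frac12$ or $1$. Choose one or two pieces of total weight one. Their sum is the divisor of some $y\in D$, and $y$ is associated in $S^{-1}D$ to the product of the chosen $x_i$.

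From $T=D$ we get $(S^{-1}D)^\times=D^\times\cdot(S^{-1}R)^\times$. So we can choose $y$ associated to that product in $S^{-1}R$. Then $y$ and $x/y$ are nonunits of $D\cap S^{-1}R=R$. ∎

**Proposition 5.4.** *Let $R$ be a finitely generated domain of dimension at least two. Then $R$ is transfer Krull if and only if $R\subseteq D$ is inert, and in that case $D/\mathfrak f$ is Artinian. Moreover, $R$ is half-factorial if and only if $R\subseteq D$ is inert and $|\mathrm{Cl}(D)|\le2$.*

*Proof.* By Proposition 4.1, $R$ has enough primes. Let $\theta$ be a transfer homomorphism to a Krull monoid. By Proposition 5.2 and Lemma 2.2, $D/\mathfrak f$ is Artinian. Hence $\mathcal Z=\emptyset$, all nonzero elements are regular, and $T=D$. In particular, $\theta$ vanishes on no nonunit of $D^\bullet$.

Let $a,b\in D$ with $ab\in R$. We seek $u\in D^\times$ with $ua,u^{-1}b\in R$. If $ab=0$, we use $T=D$. Otherwise (P2) lets us assume that each of $a,b$ is a prime element or a unit, and the case of a unit is trivial. If both are prime, then $\theta(ab)=\theta(a)+\theta(b)$ lifts to a factorization of $ab$ into two nonunits of $R$. These must be $ua$ and $u^{-1}b$ for some $u\in D^\times$. So $R\subseteq D$ is inert.

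The converse was noted in Section 3. The last assertion follows from this and Theorem 5.3. ∎

*Proof of Theorem 1.1.* By Proposition 4.1 and Theorem 5.3, conditions (i) and (ii) are necessary, so we assume them. By Lemma 2.2, $D/\mathfrak f$ is Artinian. For each prime $\mathfrak p\supseteq\mathfrak f$, the ring $D_{\mathfrak p}$ is therefore local with finite residue field, and $R_{\mathfrak p}$ contains a power of its maximal ideal. By Proposition 3.2, the condition in (iii)(b) says exactly that $R_{\mathfrak p}\subseteq D_{\mathfrak p}$ is inert.

If $\dim R\ge2$, no maximal ideal has height one, and the theorem follows from Propositions 5.4 and 3.3(a).

If $\dim R=1$, the monoid of nonzero principal ideals of the semilocal ring $S^{-1}R$ is the direct product of those of the rings $R_{\mathfrak p}$ with $\mathfrak p\in\mathcal Z$ (see [10, Theorem 3.7.1]). So (5.2) says that the atoms of $R_{\mathfrak p}$ have value one if $\mathfrak P$ is principal, and value at most two otherwise. By Proposition 3.3(b) and (c), this is condition (iii). ∎

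For the second theorem we need one more lemma.

**Lemma 5.5.** *In the setting of Theorem 1.2, suppose that $R\cap k'=k$ and that $A=D/\mathfrak f$ is Artinian. Put $B=R/\mathfrak f$, $n=[k':k]$ and $\delta=\dim_kD/R$.*

(a) *If the image of $D^\times$ has finite index in $A^\times/B^\times$, then $\delta\le n-1$.*

(b) *If $\delta\le n-1$, then condition (i) of Theorem 1.2 holds.*

*Proof.* (a) Suppose that $\delta\ge n$. Let $G$ be the unit group of $A$, viewed as an algebraic group over $k$, and let $G'$ be the Zariski closure of $k'^\times\cdot B^\times$. Then
$$\dim G'\le n+\dim_kB-1<\dim G.$$
The quotient of an affine algebraic group by a closed normal subgroup is affine [3, Theorem 6.8]. So there is a nonconstant $G'$-invariant regular function $\varphi$ on $G$.

The group $D^\times/k'^\times$ is finitely generated [20]. Hence $A^\times=\Gamma\cdot k'^\times\cdot B^\times$ for a finitely generated subgroup $\Gamma$ of $A^\times$. In a fixed basis of $A$, the coordinates of all elements of $\Gamma$ lie in one finitely generated subring of $k$. Since $\varphi(a)$ is a polynomial in the coordinates of $a$ and $a^{-1}$, the set $\varphi(A^\times)=\varphi(\Gamma)$ lies in a subring $\Lambda\subseteq k$ that is finitely generated over $\mathbb Z$.

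Restricting $\varphi$ to a suitable line, we obtain a nonconstant $\psi\in k(X)$ with $\psi(t)\in\Lambda$ for almost all $t\in k$. After replacing $X$ by $1/X$ if necessary, $\psi=Q_1/Q_2$ with coprime polynomials and $Q_2$ nonconstant. Enlarge $\Lambda$ so that $Q_1,Q_2$ lie in $\Lambda[X]$ and generate the unit ideal there. Then $Q_2(t)\in\Lambda^\times$ for almost all $t\in\Lambda$. But $\Lambda$ is infinite and hence not a field, so this contradicts Lemma 2.1.

(b) Assume that $R\ne D$. Since $k'/k$ embeds in $D/R$, we have $\delta=n-1$. Let $\mathfrak p\supseteq\mathfrak f$ be a prime of $R$. The $k$-dimension of $D/\mathfrak pD$ is a multiple of $n$, and by Nakayama's lemma it is at least $2\dim_kR/\mathfrak p$. Therefore
$$\dim_k(D/R)_{\mathfrak p}\ge\tfrac12\dim_kD/\mathfrak pD\ge\tfrac n2.$$
It follows that $\mathfrak p$ is unique and that $\dim_kD/\mathfrak pD=n$. Thus $M=\mathfrak pD$ is maximal and $D=k'+M$.

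The degree of $R/\mathfrak p$ over $k$ divides $n$. It also divides $\delta=n-1$, because all composition factors of $D/R$ are isomorphic to $R/\mathfrak p$. So $R/\mathfrak p=k$ and $R\subseteq k+M$. Both rings have codimension $n-1$ in $D$, so they are equal. ∎

*Proof of Theorem 1.2.* We begin with two observations.

First, (i) implies that $R\subseteq D$ is inert. Indeed, let $R=k_1+M$ and $ab\in R$, and let $\alpha,\beta\in k'$ be the residues of $a,b$. Take $u=\alpha^{-1}$ if $\alpha\ne0$, take $u=\beta$ if $\alpha=0\ne\beta$, and take $u=1$ otherwise.

Second, if $K/k'$ has genus zero, then $D$ is half-factorial exactly when the numerical condition in (ii) holds. This is an instance of the criterion of Skula, Śliwa and Zaks (see [10, Section 6.7]). A divisor of $D$ is principal exactly when $d$ divides its degree, so $\bigl(d/\gcd(d,\deg P)\bigr)P$ is the divisor of an atom. The only candidate for a length function is therefore $P\mapsto\gcd(d,\deg P)/d$, and the condition says that it takes the value one on all atoms.

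Consequently, (i) and (ii) imply that $R$ is half-factorial.

Conversely, let $R$ be half-factorial. We replace $k$ by the field $R\cap k'$ and use the notation of Lemma 5.5. If $\dim R\ge2$, then Proposition 5.4 and Lemma 5.5 give (i) and (ii).

Let $\dim R=1$. Let $X$ be the projective curve obtained from $\operatorname{spec}(R)$ by adding regular points at infinity. Then $H^0(X,\mathcal O_X)=k$. If $g_K$ is the genus of $K/k'$, comparing the Euler characteristics of $X$ and its normalization gives
$$g=ng_K+\delta-(n-1),\qquad\text{where }\delta\ge n-1.$$

**Case 1: $g=0$.** Then $g_K=0$ and $\delta=n-1$. Lemma 5.5(b) gives (i). Hence $D$ is half-factorial, and (ii) follows from the second observation.

**Case 2: $g>0$.** We claim that $|\operatorname{Pic}(R)|\le2$. Otherwise there are nonzero classes $c_1,c_2,c_3$ with sum zero. Put $c_{i+3}=-c_i$. The group $\operatorname{Pic}(R)$ is the quotient of $\operatorname{Pic}(X)$ by the classes of the points at infinity, whose sum is ample. So we can lift each $c_i$ to a globally generated class $\eta_i$ of degree greater than $4g$.

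Let $\Gamma_1$ be generated by the $\eta_i$ and the points at infinity, and let $U$ be the regular locus of $\operatorname{spec}(R)$. For $i=1,\dots,6$ in turn, choose $E_i$ by applying Proposition 4.2 to $\eta_i$ and $\Gamma_i$. Then let $\Gamma_{i+1}$ be generated by $\Gamma_i$ and the points in the support of $E_i$.

Suppose that $0\le E_i'\le E_i$ and that the class of $\sum E_i'$ lies in $\Gamma_1$. Descending induction on $i$ shows that the class of $E_i'$ lies in $\Gamma_i$, and hence that $E_i'\in\{0,E_i\}$. Therefore the principal ideals of $R$ defined by
$$E_1+E_2+E_3,\qquad E_4+E_5+E_6,\qquad E_i+E_{i+3}\quad(i=1,2,3)$$
are generated by atoms. This gives an element with factorizations of lengths two and three, a contradiction.

The exact sequence $D^\times\to A^\times/B^\times\to\operatorname{Pic}(R)\to\mathrm{Cl}(D)\to0$ now shows that $|\mathrm{Cl}(D)|\le2$ and that the hypothesis of Lemma 5.5(a) holds. Thus (i) and (ii) are satisfied. ∎

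We record two consequences. For orders in number fields, the half-factoriality of the integral closure is due to Coykendall [8]. The question of intermediate rings was raised for such orders by Kainrath [16], and it is answered in [4] when the conductor is radical.

**Corollary 5.6.** *Let $R$ be a half-factorial finitely generated domain. Then $D$ is half-factorial and $D/\mathfrak f$ is Artinian. If $\dim R\ge2$, or if $R$ is finitely generated over an infinite field, then every ring between $R$ and $D$ is half-factorial.*

*Proof.* The first assertion follows from Theorems 1.1 and 1.2 and Lemma 2.2. Conditions (i), (ii) and (iii)(b) of Theorem 1.1 persist when $R$ is enlarged inside $D$. In the setting of Theorem 1.2, a ring $R'$ between $k_1+M$ and $k'+M$ equals $(R'\cap k')+M$. ∎

**Corollary 5.7.** *A domain which is finitely generated over an algebraically closed field is half-factorial if and only if it is integrally closed and its divisor class group has at most two elements.*

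*Proof.* Here $k'=k$, so condition (i) of Theorem 1.2 says that $R=D$. In the genus zero case we have $d=1$, and the class group is trivial. ∎

**Examples.**

(1) Every local configuration allowed by Theorem 1.1(iii)(b) occurs. Let $A$ be a finite local ring, and let $B$ be a subring satisfying the conditions of Proposition 3.2. Put
$$D=\mathbb Z[X_u^{\pm1}\mid u\in A^\times].$$
The homomorphism $D\to A$ with $X_u\mapsto u$ is surjective, and it is surjective on units. The preimage $R$ of $B$ has finite index in $D$, so it is finitely generated with integral closure $D$. The extension $R\subseteq D$ is inert and $D$ is factorial. Hence $R$ is half-factorial.

For a concrete family, let $d\ge1$, $n\ge4d+2$ and $L=\mathbb F_{p^n}$, and let $L_0$ be the kernel of the trace to $\mathbb F_p$. Take $A=L\oplus L^d$, where $M=L^d$ has square zero, and $B=\mathbb F_p\oplus L_0^d$.

For $a,b\in M$, the spaces $V(a)$ and $V(b)$ have codimension at most $d$ over $\mathbb F_p$. Let $c\in L^\times$, and let $\chi$ be the canonical additive character of $L$. The number of $x\in V(a)\setminus\{0\}$ with $c/x\in V(b)$ is the average of the Kloosterman sums
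$$\sum_{x\ne0}\chi(\alpha x+\beta c/x),\qquad(\alpha,\beta)\in V(a)^\perp\times V(b)^\perp.$$
The sum for $(0,0)$ equals $p^n-1$. By Weil's bound, each of the at most $p^{2d}-1$ others has absolute value at most $2p^{n/2}$. So the average is positive, and $V(a)\cdot V(b)=L$.

Since $B$ contains no nonzero ideal of $A$, we have $D/\mathfrak f\cong A$. Thus the conductor need not be radical, and $D/\mathfrak f$ can have any embedding dimension.

(2) Let $p$ be an odd prime, and let $k$ be the union of the fields $\mathbb F_{2^m}$ with $p\nmid m$. The degrees of the finite extensions of $k$ are exactly the powers of $p$. Let $D$ be the coordinate ring of the projective line over $k$ with one closed point of degree $p$ removed. Then $\mathrm{Cl}(D)\cong\mathbb Z/p\mathbb Z$ and $d=p$.

A family $P_1,\dots,P_r$ as in Theorem 1.2(ii) consists either of one point of degree divisible by $p$ or of $p$ rational points. So $D$ is half-factorial. Hence the genus zero alternative in Theorem 1.2 is needed, and the assumption of enough primes cannot be dropped from Theorem 5.3.
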